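\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Top}{{\mathsf{Top}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title[Jones' square function without absolute continuity]{Jones' square function for $n$-rectifiable measures without absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
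Let $\mu$ be a Radon measure in $\R^d$ carried by countably many Lipschitz images of $\R^n$, possibly singular with respect to $\HH^n$. We prove that, for $1\le p\le2$ and $a>1$,
$$\int_0^1\wt\beta_{\mu,p}(x,r)^2\,\frac{r^n}{\mu(B(x,ar))}\,\frac{dr}r<\infty\quad\mbox{for $\mu$-a.e.\ $x$,}$$
where $\wt\beta_{\mu,p}$ is the $n$-dimensional $\beta$ coefficient normalized by the mass of the ball. One can take $a=1$ if $n\le2$ or if $\mu$ is pointwise doubling. The dependence on the density is optimal. The main step is a traveling salesman estimate for arbitrary Lipschitz images of $[0,1]^n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<n<d$ be integers. A Radon measure $\mu$ in $\R^d$ is \emph{$n$-rectifiable in the sense of Federer} if it vanishes outside a countable union of Lipschitz images of $\R^n$. When in addition $\mu\ll\HH^n$, we just call it \emph{$n$-rectifiable}. Write $\Theta_\mu(x,r)=\mu(B(x,r))/r^n$ and
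$$\beta_{\mu,p}(x,r)=\inf_L\left(\frac1{r^n}\int_{B(x,r)}\left(\frac{\dist(y,L)}r\right)^pd\mu(y)\right)^{1/p},$$
where $L$ ranges over the $n$-planes. For $x\in\supp\mu$, the coefficient normalized by mass is $\wt\beta_{\mu,p}(x,r)=\Theta_\mu(x,r)^{-1/p}\beta_{\mu,p}(x,r)$. These quantities go back to Jones \cite{Jones} and to David and Semmes \cite{DS}. Our starting point is the following theorem of Tolsa \cite{T1}.

\begin{theorema}
If $\mu$ is finite and $n$-rectifiable and $1\le p\le2$, then
$$\int_0^\infty\beta_{\mu,p}(x,r)^2\,\frac{dr}r<\infty\quad\mbox{for $\mu$-a.e.\ $x$.}$$
\end{theorema}

For $p=2$, Azzam and Tolsa \cite{AT} proved a converse under density assumptions, which were later weakened by Edelen, Naber and Valtorta \cite{ENV}. There is no such characterization for $p\ne2$ \cite{T2}. See \cite{ATT} for a version with $\alpha$ coefficients.

Absolute continuity is essential in the proof of Theorem A, because it allows one to replace Lipschitz images by Lipschitz graphs. For singular measures this is impossible \cite{GKS}. The measures carried by Lipschitz graphs have been described by Badger and Naples \cite{BN}, while for Lipschitz images the corresponding problem is open when $n\ge2$ (see \cite{B1,B2}). For curves, Badger and Schul \cite{BS1} confirmed a conjecture of Jones by proving the next result, in which the coefficients are defined with cubes in place of balls and $\DD$ is the dyadic lattice of $\R^d$.

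\begin{theoremb}
Let $n=1$. If $\mu$ is $1$-rectifiable in the sense of Federer, then
$$\sum_{Q\in\DD:\,x\in Q,\,\ell(Q)\le1}\wt\beta_{\mu,2}(3Q)^2\,\frac{\ell(Q)}{\mu(Q)}<\infty\quad\mbox{for $\mu$-a.e.\ $x$.}$$
\end{theoremb}

The converse fails in general \cite{MO}. It holds \cite{BS2} if $\mu$ is \emph{pointwise doubling}, that is, if $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$ for $\mu$-a.e.\ $x$.

To our knowledge, no analogue of Theorem B was available for any $n\ge2$, a gap pointed out in both \cite{BS1} and \cite{T1}. Our main result supplies one, and so removes the absolute continuity from Theorem A.

\begin{theorem}\label{t1}
Let $\mu$ be a Radon measure in $\R^d$ which is $n$-rectifiable in the sense of Federer. Let $1\le p\le2$ and $a>1$. Then
\begin{equation}\label{e:main}
\int_0^1\wt\beta_{\mu,p}(x,r)^2\,\frac{r^n}{\mu(B(x,ar))}\,\frac{dr}r<\infty\quad\mbox{for $\mu$-a.e.\ $x$.}
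\end{equation}
If $n\le2$, or if $\mu$ is pointwise doubling, this also holds with $a=1$.
\end{theorem}

If $\mu$ is finite and $n$-rectifiable, then $\sup_r\Theta_\mu(x,r)<\infty$ for $\mu$-a.e.\ $x$, and so \eqref{e:main} contains Theorem A. We do not know whether $a=1$ is allowed for non-doubling measures when $n\ge3$.

Theorem B rests on the traveling salesman theorem for curves \cite{Jones,Ok}. In higher dimensions, Azzam and Schul \cite{AS} showed that the appropriate coefficients for a set $\Sigma$ and a ball $B$ of radius $r$ are given by
$$\check\beta_{\Sigma,p}(B)^p=\inf_L\frac1{r^n}\int_0^1\HH^n_\infty\bigl(\{y\in\Sigma\cap B:\dist(y,L)>tr\}\bigr)\,t^{p-1}\,dt,$$
where $\HH^n_\infty$ is the Hausdorff content. Here $1\le p<p(n)$, with $p(n)=2n/(n-2)$ for $n>2$ and $p(n)=\infty$ otherwise. The known bounds for the square sum of these coefficients by $\HH^n(\Sigma)$ require $\Sigma$ to be non-degenerate at all locations and scales, either topologically \cite{V} or in the following sense. A set $\Sigma$ has \emph{plenty of big projections} (PBP) with constant $\delta>0$ if for all $z\in\Sigma$ and $0<r<\diam\Sigma$ there is an $n$-dimensional subspace $V_0$ such that
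$$\HH^n\bigl(\pi_V(\Sigma\cap B(z,r))\bigr)\ge\delta r^n$$
for all $n$-dimensional subspaces $V$ with $\|\pi_V-\pi_{V_0}\|<\delta$. Building on work of Orponen \cite{Or}, D\k{a}browski and Villa \cite{DV} proved the following.

\begin{theoremc}
Let $\Sigma\subset\R^d$ be a compact set with PBP with constant $\delta$. Let $Q_0$ be a cube of a Christ--David lattice of $\Sigma$, and let $B_Q$ denote the ball associated with a cube $Q$ of this lattice. For $C_0\ge3$ and $1\le p<p(n)$,
$$\sum_{Q\subset Q_0}\check\beta_{\Sigma,p}(C_0B_Q)^2\,\ell(Q)^n\le C(n,d,\delta,p,C_0)\,\HH^n(Q_0).$$
\end{theoremc}

A Lipschitz map may have rank less than $n$ on most of its domain, so its image need not have PBP. Our second result says that the degenerate locations and scales can be repaired at a finite cost.

\begin{theorem}\label{t2}
Let $f:[0,1]^n\to\R^d$ be $1$-Lipschitz. Then $f([0,1]^n)$ is contained in a compact set $\Sigma$ with PBP such that $2\le\diam\Sigma\le C$ and $\HH^n(\Sigma)\le C$. The PBP constant and $C$ depend only on $n$ and $d$. Consequently, for $A\ge1$, $1\le p<p(n)$, and any points $z_Q\in Q\cap\Sigma$,
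\begin{equation}\label{e:tst}
\sum_{Q\in\DD:\,Q\cap\Sigma\ne\varnothing,\,\ell(Q)\le1}\check\beta_{\Sigma,p}\bigl(B(z_Q,A\ell(Q))\bigr)^2\,\ell(Q)^n\le C(n,d,p,A).
\end{equation}
\end{theorem}

For related work, see Hyde \cite{H}, who compares the $\beta$ sum of a general set with the size of surfaces containing it, and Badger, Krandel and Vellis \cite{BKV}, who show that Lipschitz images have true tangent planes $\HH^n$-a.e.

Finally, the weight in \eqref{e:main} cannot be improved, and for $n\ge2$ there is no converse even for doubling measures.

\begin{theorem}\label{t3}
Let $d=n+1$.
\begin{itemize}
\item[(i)] For every unbounded nondecreasing $g:(0,\infty)\to(0,\infty)$ there is a probability measure $\mu$, doubling on its support and carried by a Lipschitz image of $[0,1]^n$, such that
$$\int_0^1\wt\beta_{\mu,2}(x,r)^2\,\frac{g(\Theta_\mu(x,r))}{\Theta_\mu(x,r)}\,\frac{dr}r=\infty\quad\mbox{for all $x\in\supp\mu$.}$$
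\item[(ii)] If $n\ge2$, there are probability measures $\mu_1,\mu_2$ with
$$\wt\beta_{\mu_i,2}(x,r)\approx1,\qquad\Theta_{\mu_i}(x,r)\approx(\log(2/r))^n$$
for $x\in\supp\mu_i$ and $0<r\le1$, such that $\mu_1$ is carried by a Lipschitz image of $[0,1]^n$ and $\mu_2$ vanishes on all such images.
\end{itemize}
\end{theorem}

By (ii), for $n\ge2$ no condition that depends only on the orders of magnitude of $\wt\beta_{\mu,2}$ and $\Theta_\mu$ can characterize rectifiability in the sense of Federer. The support of $\mu_2$ is a variant of a Cantor set discussed in \cite{BS3}, where it is reported that Alberti and Cs\"ornyei proved that this set lies in no Lipschitz image of $\R^2$. The phenomenon behind $\mu_2$ is therefore due to them.

Theorem \ref{t2} is proved in Section \ref{s2}, by a stopping time argument and induction on $n$. The same argument shows that, at most locations and scales, the image of Lebesgue measure under $f$ is spread out at least like an $(n-1)$-dimensional measure. In Section \ref{s3} we use this to transfer \eqref{e:tst} to singular measures. Section \ref{s4} contains the examples.

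Balls are open, cubes have sides parallel to the axes, and a \emph{dyadic number} is an integer power of $2$. We denote by $|\cdot|$ both Lebesgue measure and the Euclidean norm of vectors and matrices. The constants in $\lesssim$ and $\approx$, and those called $C$ or $C_i$, depend only on $n$ and $d$ unless otherwise indicated.

\section{The proof of Theorem \ref{t2}}\label{s2}

\subsection{The Main Lemma}

In this section the cubes of $\R^n$ are closed, and $s$ is always a dyadic number. Let $f:\R^n\to\R^d$ be continuous. We say that $f$ has a \emph{$w$-box} in a set $X$ if there are a continuous map $\vphi:[0,1]^n\to X$, indices $j_1,\dots,j_n$, and numbers $\xi_1,\dots,\xi_n$ such that, for each $i$,
$$f_{j_i}(\vphi(t))\le\xi_i-w\ \mbox{ if $t_i=0$},\qquad f_{j_i}(\vphi(t))\ge\xi_i+w\ \mbox{ if $t_i=1$}.$$

Given a cube $R\subset\R^n$, $0<\ve<1$, $K\ge2$ and $y\in\R^d$, put $A=R\cap f^{-1}(B(y,\ve s))$. We call $y$ \emph{$(s,\ve,K)$-regular for $(f,R)$} if every connected component $X$ of the open set $f^{-1}(B(y,Ks))$ which meets $A$ satisfies:
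\begin{itemize}
\item[(a)] $f$ has an $(s/K)$-box in $X$;
\item[(b)] $|A\cap X|\le K\ve^{n-1}|X|$.
\end{itemize}
Let $N_f(R,s,\ve,K)$ be the largest cardinality of an $s$-separated set of points which are not regular. Such points lie within distance $s$ of $f(R)$, and so
\begin{equation}\label{e:large}
N_f(R,s,\ve,K)\lesssim1\quad\mbox{if $s\gtrsim\diam f(R)$.}
\end{equation}

\begin{lemma}[Main Lemma]\label{l:main}
There are $K\ge2$ and $\ve_0\in(0,1)$, depending only on $n$ and $d$, such that for every $\lambda$-Lipschitz map $f:\R^n\to\R^d$, every cube $R$ and $0<\ve\le\ve_0$,
$$\sum_{s\le\lambda\ell(R)}s^n\,N_f(R,s,\ve,K)\lesssim_\ve(\lambda\ell(R))^n.$$
\end{lemma}

We argue by induction on $n$. For $n=1$ take $K=d+3$. Then (b) is trivial. If $X\ne\R$ meets $A$, then $X$ contains two points whose images are at distance at least $(K-2)s$, and (a) follows. If $X=\R$, then $y\in B(f(0),Ks)$. So $N_f\lesssim1$ for all $s$, which suffices.

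Until the Main Lemma is proved, we assume that $n\ge2$ and that it holds in dimension $n-1$ with constants $K_*,\ve_*$.

\subsection{The case when the map is close to a linear one}

\begin{lemma}\label{l:slice}
There are $K'\ge2$ and $\ve'>0$, depending only on $n$ and $d$, with the following property. Let $F:\R^n\to\R^d$, and let $M$ be a linear map with $|M|=\lambda>0$ and $\Lip(F-M)\le\lambda/(2\sqrt{nd})$. Then, for every cube $R$ and $0<\ve\le\ve'$,
$$\sum_{s\le\lambda\ell(R)}s^n\,N_F(R,s,\ve,K')\lesssim_\ve(\lambda\ell(R))^n.$$
\end{lemma}

\begin{proof}
After permuting the variables, we have $|M_{jn}|\ge\lambda/\sqrt{nd}$ for some $j$. Then $\Phi(x)=(x_1,\dots,x_{n-1},F_j(x)/\lambda)$ is a $C$-bi-Lipschitz bijection of $\R^n$. The map $G=F\circ\Phi^{-1}$ is $C_1\lambda$-Lipschitz, with $C_1\ge1$, and $G_j(z,t)=\lambda t$ for $(z,t)\in\R^{n-1}\times\R$. Write $G^t=G(\cdot,t)$, and let $R'$ be the projection of $R$ to $\R^{n-1}$. Set $C_2=1+2C_1$ and $\ve'=\ve_*/C_2$.

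We claim that, for a suitable $K'$, if $|\lambda t_0-y_j|<\ve s$ and $y$ is $(s,C_2\ve,K_*)$-regular for $(G^{t_0},R')$, then $y$ is $(s,\ve,K')$-regular for $(F,R)$.

Let $X$ be a component of $F^{-1}(B(y,K's))$ meeting $A=R\cap F^{-1}(B(y,\ve s))$. If $(z,t)\in\Phi(A\cap X)$, then $|\lambda t-y_j|<\ve s$. Hence $|t-t_0|<2\ve s/\lambda$ and
$$z\in A':=R'\cap(G^{t_0})^{-1}(B(y,C_2\ve s)).$$
Let $U_z$ be the component of $(G^{t_0})^{-1}(B(y,K_*s))$ that contains $z$, and let $U$ be the union of all these components. Put $H=[t_0-s/\lambda,t_0+s/\lambda]$. The connected set $U_z\times H$ contains $(z,t)$ and is mapped by $G$ into $B(y,(K_*+C_1)s)$. So $U\times H\subset\Phi(X)$ if $K'\ge K_*+C_1$, and
$$|\Phi(A\cap X)|\le\frac{2\ve s}\lambda|A'\cap U|\le\frac{2\ve s}\lambda K_*(C_2\ve)^{n-2}|U|\lesssim\ve^{n-1}|\Phi(X)|.$$
This gives (b) for $K'$ large. Next let $\vphi'$ define an $(s/K_*)$-box for $G^{t_0}$ in some $U_z$. With $v=s/(2C_1K_*\lambda)$, the map
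$$(t',t_n)\mapsto\Phi^{-1}\bigl(\vphi'(t'),\,t_0+(2t_n-1)v\bigr)$$
defines a $\lambda v$-box for $F$ in $X$, where $j_n=j$ and $\xi_n=\lambda t_0$. Indeed, changing $t_0$ by at most $v$ changes $G$ by at most $s/(2K_*)$. This gives (a), and proves the claim.

For each $s$, let $Y_s$ be an $s$-separated set of points which are not $(s,\ve,K')$-regular for $(F,R)$. By the claim and the induction hypothesis, for every $t\in\R$,
$$\sum_{s\le\lambda\ell(R)}s^{n-1}\,\#\{y\in Y_s:|\lambda t-y_j|<\ve s\}\lesssim_\ve(\lambda\ell(R))^{n-1}.$$
The left side vanishes for $t$ outside an interval of length $C\ell(R)$. Integrating in $t$ yields $\sum_s(2\ve/\lambda)s^n\#Y_s\lesssim_\ve\ell(R)(\lambda\ell(R))^{n-1}$, as required.
\end{proof}

\subsection{The stopping cubes}

We turn to a general $f$. After enlarging $\lambda$ by a bounded factor and rescaling, we may assume that $R=I_0:=[0,1]^n$, $\lambda=1$ and $|Df|\le1$. We use a variant of the corona decomposition of a Lipschitz function (see \cite{DS}) in which the stopping threshold is proportional to the size of the derivative. Put $q=3/2$; what matters is that $1<q<n$.

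The \emph{neighbors} of a dyadic cube of $\R^n$ are the other dyadic cubes of the same size that touch it. A \emph{tree} with root $R$ is a family $S$ of dyadic subcubes of $R$ that contains $R$ and, with each $I$, all dyadic cubes between $I$ and $R$. Let $\partial S$ consist of the cubes of $S$ having a neighbor outside $S$. Then
\begin{equation}\label{e:bdry}
\sum_{I\in\partial S}|I|\lesssim|R|.
\end{equation}
Indeed, each $I\in\partial S$ touches the boundary of a cube $J$ with $\ell(J)\ge\ell(I)$, which is either $R$ or a maximal dyadic subcube of $R$ not in $S$. The cubes $I$ attached to a given $J$ have total volume $\lesssim|J|$, and the maximal subcubes do not overlap.

For dyadic $I\subset I_0$, let $M_I$ be the mean of $Df$ on $I$. Let $\delta\in(0,1)$ be a constant to be fixed below. Set $\Top_0=\{I_0\}$, and let $\Top_{k+1}$ consist of the maximal dyadic cubes $J\subset T$, $T\in\Top_k$, such that
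$$|M_J-M_T|>\delta|M_T|.$$
For such $J$ put $m_J=|M_J|+|M_T|$, and put $m_{I_0}=|M_{I_0}|$. Let $T(I)$ be the smallest cube of $\Top=\bigcup_k\Top_k$ containing $I$. Define
$$e(I)=\sum_{\substack{T\in\Top:\ T\subset3I,\\ \ell(T)\le\ell(I)}}\left(\frac{\ell(T)}{\ell(I)}\right)^{n+1}m_T,\qquad\Lambda(I)=|M_{T(I)}|+e(I).$$
The coefficients of the $m_T$ in this sum add up to at most $2\cdot3^n$, so $\Lambda(I)\lesssim1$.

A dyadic cube $I\subset I_0$ is \emph{good} if $e(I)<\delta|M_{T(I)}|$ and all its neighbors $I'$ lie in $I_0$ and satisfy $T(I')=T(I)$. Otherwise it is \emph{bad}. All cubes of $\Top$ are bad.

\begin{lemma}\label{l:pack}
We have $\sum_{I\ \mathrm{bad}}\Lambda(I)^q|I|\lesssim_\delta1$.
\end{lemma}

\begin{proof}
Let $D(u,v)=|v|^q-|u|^q-q|u|^{q-2}u\cdot(v-u)\ge0$. By strict convexity, homogeneity and compactness, $D(u,v)\gtrsim_\delta(|u|+|v|)^q$ when $|v-u|\ge\delta|u|$. Let $g_k$ equal $M_T$ on each $T\in\Top_k$, and $Df$ elsewhere in $I_0$. Since $g_{k+1}$ has mean $M_T$ on each $T\in\Top_k$,
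$$\int_{I_0}\bigl(|g_{k+1}|^q-|g_k|^q\bigr)=\sum_{T\in\Top_k}\int_TD(M_T,g_{k+1})\gtrsim_\delta\sum_{J\in\Top_{k+1}}m_J^q|J|.$$
As $|g_k|\le1$, summing over $k$ gives $\sum_{T\in\Top}m_T^q|T|\lesssim_\delta1$. By H\"older's inequality,
$$\sum_Ie(I)^q|I|\lesssim\sum_{T\in\Top}m_T^q|T|\sum_{I:\,3I\supset T,\ \ell(I)\ge\ell(T)}\frac{\ell(T)}{\ell(I)}\lesssim_\delta1.$$
This controls the cubes with $e(I)\ge\delta|M_{T(I)}|$. Any other bad cube $I$, with $T=T(I)$, satisfies $\Lambda(I)\le2m_T$ and belongs to the boundary of the tree $\{J:T(J)=T\}$. So \eqref{e:bdry} finishes the proof.
\end{proof}

The good cubes split into maximal trees, and from now on $S$ denotes one of these. Its root $R_S$ has a bad parent. The matrix $M_{T(I)}$ is the same for all $I\in S$ and for that parent. We call it $M_S$, and put $\lambda_S=|M_S|\in(0,1]$. By Lemma \ref{l:pack},
\begin{equation}\label{e:roots}
\sum_S\lambda_S^n|R_S|\le\sum_S\lambda_S^q|R_S|\lesssim_\delta1.
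\end{equation}
Note also that
\begin{equation}\label{e:child}
\Lambda(J)\ge\lambda_S\quad\mbox{if $J$ is a child of some $I\in S$,}
\end{equation}
because either $T(J)=T(I)$, or $J\in\Top$ and $e(J)\ge m_J\ge\lambda_S$.

\subsection{The approximating maps $F_S$}

Fix a smooth even function $\psi\ge0$ with integral $1$, supported in $(-\frac12,\frac12)^n$. Let $x_I$ be the center of $I$, and set
$$f_I=\int f(x_I+\ell(I)z)\,\psi(z)\,dz.$$

\begin{lemma}\label{l:incr}
Suppose that $J$ is a child of a dyadic cube $I\subset I_0$, or that $I$ is good and $J$ is a neighbor of $I$. Then, with $T=T(I)$ and a constant independent of $\delta$,
$$|f_J-f_I-M_T(x_J-x_I)|\lesssim\bigl(\delta|M_T|+e(I)\bigr)\,\ell(I).$$
In particular, $|f_J-f_I|\lesssim\Lambda(I)\ell(I)$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(I)$. Put $V=I$ in the first case and $V=3I$ in the second. Move the center and side length linearly from those of $I$ to those of $J$, and differentiate the corresponding average of $f-M_T$. This gives
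$$f_J-f_I-M_T(x_J-x_I)=\int(Df-M_T)\,\Psi\,dx,$$
where $\Psi$ is a smooth vector field supported in $V$, with $|\Psi|\lesssim\ell^{1-n}$ and $|\nabla\Psi|\lesssim\ell^{-n}$.

On each dyadic $I'\subset V$ of side $\ell$, expand $Df-M_T$ as the constant $M_{I'}-M_T$, whose norm is at most $\delta|M_T|$, plus the dyadic martingale differences. These have mean zero, so the integral is bounded by
$$C\delta|M_T|\,\ell+C\ell\sum_{P\subset V,\ \ell(P)<\ell}\left(\frac{\ell(P)}\ell\right)^{n+1}|M_P-M_{\hat P}|,$$
where $\hat P$ is the parent of the dyadic cube $P$. If $T(P)=T$, then $|M_P-M_{\hat P}|\le2\delta|M_T|$. Otherwise $T'=T(P)$ is one of the cubes in the definition of $e(I)$, and $|M_P-M_{\hat P}|\le2m_{T'}$. Since $\sum_{P\subset T'}\ell(P)^{n+1}=2\ell(T')^{n+1}$, the lemma follows.
\end{proof}

Given distinct $I,J\in S$, consider their smallest ancestors of equal size which coincide or are neighbors. These belong to $S$, and their side length is at most $C|(x_I,\ell(I))-(x_J,\ell(J))|$. Applying Lemma \ref{l:incr} along the resulting chain, we see that
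$$u(x_I,\ell(I))=f_I-M_Sx_I,\qquad I\in S,$$
defines a $C\delta\lambda_S$-Lipschitz map on a subset of $\R^{n+1}$. Extend it to $\R^{n+1}$ with the same Lipschitz constant, and put $F_S(x)=M_Sx+u(x,0)$. We now fix $\delta=\delta(n,d)$ so small that Lemma \ref{l:slice} applies to $F_S$ with $M=M_S$. By construction,
\begin{equation}\label{e:FS}
|F_S(x)-f_I|\lesssim\lambda_S\,\ell(I)\quad\mbox{for $x\in I\in S$.}
\end{equation}

\subsection{Proof of the Main Lemma}

Let $s\le1$ and $h=\ve s$. For each tree $S$, let $\ell_S$ be the dyadic number with $h/2<\lambda_S\ell_S\le h$. Let $S(s)$ be the possibly empty family of cubes of $S$ with side $\ell_S$. A bad cube $I$ is \emph{heavy} if $I=I_0$ or $\Lambda(I)^q|I|>(h/2)^n$. Let $\MM_s\subset\R^d$ be the set of points $f_I$, where $I$ is a heavy cube, a child of a heavy cube, or a cube of $S(s)\cap\partial S$ for some $S$.

A given $I\in S$ belongs to $S(s)$ for at most one $s$, and then $s<2\lambda_S\ell(I)/\ve$. So Lemma \ref{l:pack}, \eqref{e:bdry} and \eqref{e:roots} give
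\begin{equation}\label{e:marks}
\sum_{s\le1}s^n\,\#\MM_s\lesssim1+\ve^{-n}\sum_{I\ \mathrm{bad}}\Lambda(I)^q|I|+\ve^{-n}\sum_S\lambda_S^n|R_S|\lesssim\ve^{-n}.
\end{equation}

\begin{lemma}\label{l:descent}
Let $J_0\supset\dots\supset J_k$ be dyadic cubes of consecutive generations, none of which is heavy except possibly $J_k$. Suppose that $J_0$ is bad, or that $J_0\in S$ and $\ell(J_0)\le\ell_S$. Then $|f_{J_k}-f_{J_0}|\le C_3h$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:incr} it suffices to bound $\sum_{i<k}\Lambda(J_i)\ell(J_i)$. A bad cube $J$ which is not heavy satisfies
$$\Lambda(J)\ell(J)\lesssim\min\bigl(\ell(J),\,h\,(h/\ell(J))^{n/q-1}\bigr).$$
Since $q<n$, the bad cubes contribute $\lesssim h$. Consider a run of good cubes that follows a bad cube $J$. It lies in a tree $S'$ on which $\Lambda\le2\lambda_{S'}\le2\Lambda(J)$, so it contributes at most $2\Lambda(J)\ell(J)$. An initial run of good cubes contributes at most $4\lambda_S\ell_S\le4h$.
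\end{proof}

If an infinite chain as in the lemma has no heavy cubes and shrinks to $z$, then $|f(z)-f_{J_0}|\le C_3h$. We deduce that, for some $C_4$, every $I\in S(s)$ satisfies $|F_S-f_I|\le C_4h$ on $I$ and has the following property:
\begin{itemize}
\item[($*$)] If $\dist(f_I,\MM_s)>C_3h$, then $I\notin\partial S$, $I$ contains no heavy cube, and $|f-F_S|\le C_4h$ on $I$.
\end{itemize}
Indeed, a maximal heavy cube $J\subset I$ would give a point $f_J\in\MM_s$ within $C_3h$ of $f_I$. The last assertion then follows from \eqref{e:FS}.

Put $\ve_1=(C_4+1)\ve$. We choose
$$K=2K'(C_4+1)^{n-1},$$
and $\ve_0$ so small that $\ve\le\ve_0$ implies $\ve_1\le\ve'$ and $(C_3+C_4+1)\ve\le1/(2K')$.

\begin{lemma}\label{l:transfer}
Suppose that $\dist(y,\MM_s)>2Ks$, and that $y$ is $(s,\ve_1,K')$-regular for $(F_S,R_S)$ whenever $S(s)\ne\varnothing$. Then $y$ is $(s,\ve,K)$-regular for $(f,I_0)$.
\end{lemma}

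\begin{proof}
Let $A=I_0\cap f^{-1}(B(y,h))$, let $X$ be a component of $f^{-1}(B(y,Ks))$, and let $x\in A\cap X$.

We first associate a tree with $x$. Take a chain of dyadic cubes from $I_0$ shrinking to $x$. Heavy cubes have side $\gtrsim h$, so the chain has a last heavy cube. Let $J$ be the next cube. Since $f_J\in\MM_s$, we have $|f_J-f(x)|>C_3h$. By Lemma \ref{l:descent}, $J$ must be good, so that $J=R_S$ for some $S$, and moreover $\ell(J)>\ell_S$.

Let $I$ be the cube of the chain with side $\ell_S$. If $I\notin S$, then the first bad cube $J'$ after $J$ contains $I$, and by \eqref{e:child},
$$\Lambda(J')^q|J'|\ge\lambda_S^n\ell_S^n>(h/2)^n.$$
So $J'$ would be heavy, which is impossible. Thus $I\in S(s)$. By Lemma \ref{l:descent}, $|f_I-f(x)|\le C_3h$. Hence ($*$) applies to $I$, and $|F_S(x)-y|<\ve_1s$.

Let $W$ be the component of $F_S^{-1}(B(y,K's))$ that contains $x$, and let $Z$ be the union of the finitely many closed cubes of $S(s)$. Suppose that $z\in W\cap I'$ with $I'\in S(s)$. Then $|f_{I'}-y|\le K's+C_4h\le Ks$, so ($*$) applies to $I'$. All neighbors of $I'$ are therefore in $S(s)$, and $z$ is interior to $Z$. So $W\cap Z$ is nonempty, open and closed in $W$, whence $W\subset Z$. By ($*$),
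$$|f-F_S|\le C_4h\le\frac s{2K'}\quad\mbox{on $W$.}$$
It follows that $W\subset X$, and that the $(s/K')$-box of $F_S$ in $W$ is an $(s/K)$-box of $f$. This proves (a).

By ($*$) again, for $z\in W$ not on the boundary of any dyadic cube, the parent of $R_S$ is the smallest heavy cube containing $z$. So $z$ determines $S$. Hence the sets $W$ in the distinct pairs $(S,W)$ obtained as $x$ ranges over $A\cap X$ are disjoint up to null sets. Therefore
\begin{align*}
|A\cap X|&\le\sum_{(S,W)}\bigl|W\cap R_S\cap F_S^{-1}(B(y,\ve_1s))\bigr|\\
&\le K'\ve_1^{n-1}\sum_{(S,W)}|W|\le K\ve^{n-1}|X|.\qedhere
\end{align*}
\end{proof}

By Lemma \ref{l:transfer},
$$N_f(I_0,s,\ve,K)\le C\,\#\MM_s+\sum_{S:\,S(s)\ne\varnothing}N_{F_S}(R_S,s,\ve_1,K').$$
If $S(s)\ne\varnothing$, then $s<2\lambda_S\ell(R_S)/\ve$. So by \eqref{e:marks}, Lemma \ref{l:slice}, \eqref{e:large} and \eqref{e:roots},
$$\sum_{s\le1}s^nN_f(I_0,s,\ve,K)\lesssim_\ve1+\sum_S\lambda_S^n|R_S|\lesssim1.$$
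The Main Lemma is proved.\qed

\subsection{The set $\Sigma$}

Now let $n\ge1$, let $f$ be as in Theorem \ref{t2}, and put $E=f(I_0)$. Extend $f$ to $\R^n$ by composing it with the nearest point projection onto $I_0$, so that $f(\R^n)=E$. For $s\le1$, let $Y_s$ be a maximal $s$-separated set of points of $E$ which are not $(s,\ve_0,K)$-regular for $(f,I_0)$. Writing $D(y,s)=y+([0,s]^n\times\{0\})$, define
$$\Sigma=E\cup D(f(0),2)\cup\bigcup_{s\le1}\bigcup_{y\in Y_s}D(y,s).$$
Each $Y_s$ is a finite subset of $E$, so $\Sigma$ is compact. By the Main Lemma, $\HH^n(\Sigma)\lesssim1$.

Let $z\in\Sigma$ and $0<r<\diam\Sigma$. We claim that there are a continuous map $\gamma:[0,1]^n\to\Sigma\cap B(z,r)$, indices $j_i$ and numbers $\xi_i$ such that
$$\gamma_{j_i}\le\xi_i-cr\ \mbox{ on $\{t_i=0\}$},\qquad\gamma_{j_i}\ge\xi_i+cr\ \mbox{ on $\{t_i=1\}$},$$
with $c=c(n,d)>0$. If $z\in E$, take $s\le1$ with $s\approx r$ and $(K+\sqrt n+1)s<r$. If $z$ is regular at scale $s$, use $\gamma=f\circ\vphi$ with $\vphi$ from (a). If not, $B(z,r)$ contains a cube $D(y,s)\subset\Sigma$, which we parametrize. Suppose next that $z$ lies in one of the added cubes $D(y,s)$. If $r\le2\sqrt n\,s$, then $D(y,s)\cap B(z,r)$ contains an $n$-cube of side $\approx r$. Otherwise $B(y,r/2)\subset B(z,r)$ and we use the first case. The claim follows.

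Let $\Pi x=(x_{j_1},\dots,x_{j_n})$. For any linear map $\Pi'$ with $\|\Pi'-\Pi\|\le c/2$, the map $\Pi'(\gamma-z)+\Pi z$ is within $cr/2$ of $\Pi\gamma$. By the Poincar\'e--Miranda theorem, its image contains $\xi+[-cr/2,cr/2]^n$. In particular the $j_i$ are distinct. Let $V_0$ be the corresponding coordinate subspace. Taking $\Pi'=\Pi\circ\pi_V$, we get $\HH^n(\pi_V(\Sigma\cap B(z,r)))\gtrsim r^n$ whenever $\|\pi_V-\pi_{V_0}\|\le c/2$. So $\Sigma$ has PBP.

Each ball in \eqref{e:tst} lies in $C_0B_{Q'}$ for a Christ--David cube $Q'$ of comparable size, with $C_0=C_0(A,d)$, and each $Q'$ is used boundedly many times. Also $\check\beta_{\Sigma,p}(B)\lesssim\check\beta_{\Sigma,p}(B')$ if $B\subset B'$ have comparable radii. Thus Theorem C gives \eqref{e:tst}.\qed

\section{The proof of Theorem \ref{t1}}\label{s3}

\subsection{Preliminaries}

By H\"older's inequality, $\wt\beta_{\mu,p}\le\wt\beta_{\mu,2}$, so we take $p=2$. The assertion for pointwise doubling measures follows from the case $a=2$. So we assume that either $a>1$, or $a=1$ and $n\le2$. Constants may now depend on $a$.

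A Lipschitz image of $\R^n$ is a countable union of sets $E=f(I_0)$ with $f$ $1$-Lipschitz. We fix one of them, and extend $f$ and define $\Sigma$ as above. It suffices to prove \eqref{e:main} for $\mu$-a.e.\ $x\in E$, where $\mu$ is an arbitrary finite measure in $\R^d$. Let $\sigma$ be the image under $f$ of Lebesgue measure on $I_0$, and let $\nu=\mu+\sigma$. Then
\begin{equation}\label{e:lower}
\nu(B(x,r))\ge\sigma(B(x,r))\gtrsim r^n\quad\mbox{for $x\in E$, $0<r\le1$.}
\end{equation}
By the Besicovitch differentiation theorem, $\sup_r\nu(B(x,r))/\mu(B(x,r))<\infty$ for $\mu$-a.e.\ $x$. So it is enough to prove that
\begin{equation}\label{e:goal}
\int_E\int_0^1\frac{\beta_{\mu,2}(x,r)^2}{\Theta_\nu(x,r)\,\Theta_\nu(x,ar)}\,\frac{dr}r\,d\mu(x)\lesssim\|\nu\|=1+\|\mu\|.
\end{equation}

Let $\DD_E$ be the family of half-open dyadic cubes of $\R^d$ that meet $E$ and have side at most $1$. Splitting $3Q$ into boundedly many sets of diameter less than $\ell(Q)/2$, we see that
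\begin{equation}\label{e:triv}
\int_{3Q}\frac{d\mu(y)}{\nu(B(y,\ell(Q)/2))}\lesssim1.
\end{equation}

\subsection{The approximating planes}

For $Q\in\DD_E$, choose $z_Q\in Q\cap E$ and set
$$B_Q=B(z_Q,10\sqrt d\,\ell(Q)),\qquad b(Q)=\check\beta_{\Sigma,1}(B_Q)+\ell(Q)\lesssim1.$$
There are $\lesssim s^{-n}$ cubes of side $s$ in $\DD_E$. So by \eqref{e:tst},
\begin{equation}\label{e:bsum}
\sum_{Q\in\DD_E}b(Q)^2\ell(Q)^n\lesssim1.
\end{equation}
Let $L_Q$ be a plane for which the expression defining $\check\beta_{\Sigma,1}(B_Q)$ is at most $b(Q)$. We may assume that $L_Q$ meets $2B_Q$, since planes that miss $2B_Q$ maximize that expression. The next lemma is a version of the telescoping estimate in \cite[Section 3]{T1}.

\begin{lemma}\label{l:planes}
If $Q\in\DD_E$, $y\in E$ and $|y-z_Q|\le3\sqrt d\,\ell(Q)$, then
$$\dist(y,L_Q)\lesssim b(Q)\ell(Q)+\sum_{P\in\DD_E:\ y\in P,\ \ell(P)\le\ell(Q)}b(P)\ell(P).$$
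\end{lemma}

\begin{proof}
Let $P,P'\in\DD_E$, with $\ell:=\ell(P)\le\ell(P')\le2\ell$ and $B(z_P,\ell)\subset B_{P'}$. Put $b=b(P)+b(P')$. We claim that
$$\dist(y,L_{P'})\le\dist(y,L_P)+Cb\ell\quad\mbox{for $y\in P$.}$$
This is trivial unless $b$ is small. By PBP, $\HH^n_\infty(\Sigma\cap B(z_P,\ell))\gtrsim\ell^n$. By Chebyshev's inequality, the points of this set that lie within $Cb\ell$ of both planes also form a set of content $\gtrsim\ell^n$. On the other hand, the $c\ell$-neighborhood of an $(n-1)$-plane meets $B(z_P,\ell)$ in a set of content $\lesssim c\ell^n$. So we can choose $n+1$ of those points, each at distance $\gtrsim\ell$ from the affine hull of the previous ones. For small $b$, their projections to $L_P$ have the same property, and they lie within $Cb\ell$ of $L_{P'}$. The projection of $y$ to $L_P$ is an affine combination of them with bounded coefficients, and the claim follows.

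Apply the claim first to $P'=Q$ and the cube $P\ni y$ of the same size, and then to the successive smaller cubes containing $y$. Since $\dist(y,L_P)\lesssim\ell(P)\to0$, we obtain the lemma.
\end{proof}

\subsection{The exceptional cubes}

Let $\tau$ be a small dyadic number. A cube $P\in\DD_E$ of side $s$ is \emph{exceptional} if there is $y\in\R^d$ such that
\begin{equation}\label{e:exc}
\dist(y,P\cap E)\le\tau s/2\quad\mbox{and}\quad\nu(B(y,\tau s))>\tau^{n-3/2}\,\nu(B(y,s)).
\end{equation}
Property (b) is used only in the next lemma.

\begin{lemma}\label{l:exc}
If $\tau=\tau(n,d)$ is small enough, then
$$\sum_{P\ \mathrm{exceptional}}\ell(P)^n\lesssim\|\nu\|.$$
\end{lemma}

\begin{proof}
Fix dyadic numbers $\kappa\ge8d$ and $\eta\le1/(K\kappa^2)$, and put $\ve=\kappa^2\tau/\eta$. We require $\ve\le\ve_0$, so that also $\kappa^2\tau<1$. For each exceptional $P$, of side $s$, fix a point $y$ as in \eqref{e:exc}.

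By the Main Lemma, the cubes for which $y$ is not $(\eta s,\ve,K)$-regular for $(f,I_0)$ contribute $\lesssim_\tau1$ to the sum. There are $\lesssim s^{1-n}$ cubes of side $s$ with $\dist(y,f(\partial I_0))<s$, and these contribute $\lesssim1$. We discard both families. For a remaining cube, each component of $f^{-1}(B(y,K\eta s))$ that meets $I_0$ avoids $\partial I_0$, and so lies in $I_0$. Summing (b) over these components gives
\begin{equation}\label{e:spread}
\sigma(B(y,\kappa^2\tau s))\le C_5\,\tau^{n-1}\,\sigma(B(y,s/\kappa^2)),
\end{equation}
with $C_5$ independent of $\tau$. Fix $\tau$ so that also $C_5\tau^{1/2}\le1/4$.

Translate $\DD$ by a uniformly distributed vector of $[0,1)^d$. Let $P'\subset P''$ be the cubes of the translated lattice that contain $y$ and have sides $\kappa\tau s$ and $s/\kappa$. They are $k$ generations apart, where $2^{-k}=\kappa^2\tau$. With probability at least $1-4d/\kappa\ge1/2$,
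$$B(y,\tau s)\subset P'\subset B(y,\kappa^2\tau s),\qquad B(y,s/\kappa^2)\subset P''\subset B(y,s).$$
Write $\omega(\cdot)=(\sigma(\cdot)/\nu(\cdot))^{1/2}\le1$. In this event, \eqref{e:lower}, \eqref{e:exc} and \eqref{e:spread} imply
\begin{equation}\label{e:jump}
\sigma(P')\gtrsim s^n\quad\mbox{and}\quad\omega(P')\le\omega(P'')/2.
\end{equation}

Now fix the lattice. For any cube $P''$ with $\sigma(P'')>0$ we have the identity
$$\omega(P'')\nu(P'')-\sum_{P'}\omega(P')\nu(P')=\sum_{P'}\frac{(\omega(P'')-\omega(P'))^2}{2\omega(P'')}\,\nu(P'),$$
where $P'$ runs over the descendants of $P''$ that are $k$ generations below it and have positive $\nu$ measure. A term on the right with $\omega(P')\le\omega(P'')/2$ is at least $\sigma(P')/8$. The sum of the left sides over all $P''$ of side at most $1$ telescopes, and is at most $k\|\nu\|$. Each $P'$ arises from boundedly many exceptional cubes. So the cubes $P$ for which \eqref{e:jump} holds satisfy $\sum\ell(P)^n\lesssim\|\nu\|$. Averaging over the lattices proves the lemma.
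\end{proof}

Put $c(P)=b(P)+1$ if $P$ is exceptional, and $c(P)=b(P)$ otherwise. By \eqref{e:bsum} and Lemma \ref{l:exc},
\begin{equation}\label{e:csum}
\sum_{P\in\DD_E}c(P)^2\ell(P)^n\lesssim\|\nu\|.
\end{equation}

\subsection{Proof of \eqref{e:goal}}

Write $\rho(y)=\dist(y,E)$. For $Q\in\DD_E$ with side $\ell$ and $x\in Q\cap E$, set
$$G(x,Q)=\int_{\ell/2}^\ell\frac{\ell^n}{\nu(B(x,ar))}\int_{B(x,r)}\left(\frac{\dist(y,L_Q)}\ell\right)^2d\mu(y)\,\frac{dr}r.$$

\begin{lemma}\label{l:key}
We have
$$G(x,Q)\lesssim\int_{3Q}\frac{\rho(y)^2}{\ell^2}\,d\mu(y)+\sum_{\substack{P\in\DD_E:\ \ell(P)\le\ell,\\3P\cap3Q\ne\varnothing}}\left(\frac{\ell(P)}\ell\right)^{1/4}c(P)^2\ell(P)^n.$$
\end{lemma}

\begin{proof}
For $r\in[\ell/2,\ell]$ and $y\in B(x,r)\subset3Q$, let $u=u(r,y)$ be the largest dyadic number not exceeding $\min(\ell,ar-|x-y|)$. Then $B(y,u)\subset B(x,ar)$. For $t\le\ell$ and any set $V$ of diameter $\lesssim t$,
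\begin{equation}\label{e:thin}
\bigl|\{r\in[\ell/2,\ell]:u(r,y)\le t\mbox{ for some }y\in V\cap B(x,r)\}\bigr|\lesssim(t/\ell)^{n-1}\ell.
\end{equation}
Indeed, if $a>1$ the set is empty unless $t\gtrsim\ell$. If $a=1$ it has diameter $\lesssim t$, which suffices because then $n\le2$. This is the only place where the assumption on $a$ is needed.

Fix $r$ and $y$, and write $\rho=\rho(y)$. Let $y'\in E$ be a point nearest to $y$, so that $|y'-z_Q|\le3\sqrt d\,\ell$. Let $P_t$ be the dyadic cube of side $t$ containing $y'$. Let $t_0$ be the largest dyadic $t\in[2\rho/\tau,u]$ for which $P_t$ is exceptional, or $t_0=0$ if there is none. Let $\mathcal T$ be the set of dyadic numbers in $[\max(t_0,2\rho/\tau),\ell]$.

We apply Lemma \ref{l:planes} to $y'$. The terms with $t\notin\mathcal T$ add up to at most $C(\rho+t_0)$. If $t_0>0$, then $t_0\in\mathcal T$ and $c(P_{t_0})\ge1$. So
$$\dist(y,L_Q)\lesssim\rho+b(Q)\ell+\sum_{t\in\mathcal T}c(P_t)\,t,$$
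and by Cauchy--Schwarz,
\begin{equation}\label{e:point}
\left(\frac{\dist(y,L_Q)}\ell\right)^2\lesssim\frac{\rho^2}{\ell^2}+b(Q)^2+\sum_{t\in\mathcal T}\left(\frac t\ell\right)^{7/4}c(P_t)^2.
\end{equation}
By \eqref{e:lower}, the first term contributes at most $C\int_{3Q}(\rho/\ell)^2d\mu$ to $G(x,Q)$. The second contributes at most $b(Q)^2\ell^n$, which is bounded by the term $P=Q$ in the statement.

If $t\in\mathcal T$, then $y\in3P_t$. If moreover $t\le u$, then for every dyadic $s\in(t,u]$ the cube $P_s$ is not exceptional and $\rho\le\tau s/2$. Hence $\nu(B(y,\tau s))\le\tau^{n-3/2}\nu(B(y,s))$ for all such $s$. Iterating,
$$\nu(B(y,t))\lesssim(t/u)^{n-3/2}\,\nu(B(y,u))\le(t/u)^{n-3/2}\,\nu(B(x,ar)).$$
Therefore the sum in \eqref{e:point} contributes at most
$$C\ell^n\sum_P\left(\frac{\ell(P)}\ell\right)^{7/4}c(P)^2\,(\mathrm I_P+\mathrm{II}_P),$$
where $P$ is as in the statement and, with $t=\ell(P)$,
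\begin{align*}
\mathrm I_P&=\int_{\ell/2}^\ell\frac{\mu(\{y\in3P\cap B(x,r):u(r,y)<t\})}{\nu(B(x,ar))}\,\frac{dr}r,\\
\mathrm{II}_P&=\int_{\ell/2}^\ell\int_{3P\cap B(x,r)}\left(\frac t{u(r,y)}\right)^{n-3/2}\frac{d\mu(y)}{\nu(B(y,t))}\,\frac{dr}r.
\end{align*}
The quotient of measures in $\mathrm I_P$ is at most $1$. So \eqref{e:thin} with $V=3P$ gives $\mathrm I_P\lesssim(t/\ell)^{n-1}\le(t/\ell)^{n-3/2}$. In $\mathrm{II}_P$ we integrate first in $r$, using \eqref{e:thin} with $V=\{y\}$, and then in $y$, using \eqref{e:triv}. This gives
$$\mathrm{II}_P\lesssim\sum_{v\le\ell\ \mathrm{dyadic}}\left(\frac v\ell\right)^{n-1}\left(\frac tv\right)^{n-3/2}\lesssim\left(\frac t\ell\right)^{n-3/2}.$$
Since $\ell^n(t/\ell)^{7/4+n-3/2}=(t/\ell)^{1/4}t^n$, the lemma follows.
\end{proof}

By \eqref{e:triv}, the left side of \eqref{e:goal} is at most $C\sum_{Q\in\DD_E}\sup_{x\in Q\cap E}G(x,Q)$. We sum the estimate of Lemma \ref{l:key} over $Q$. The first term is treated as in \cite{BS1} and \cite{T1}: since $\rho(y)\lesssim\ell(Q)$ for $y\in3Q$, we have $\sum_{Q:\,y\in3Q}\rho(y)^2/\ell(Q)^2\lesssim1$, and the total is $\lesssim\|\mu\|$. In the second term, each $P$ occurs for boundedly many $Q$ of each side length $\ge\ell(P)$. So the total is $\lesssim\sum_Pc(P)^2\ell(P)^n\lesssim\|\nu\|$, by \eqref{e:csum}. This proves \eqref{e:goal} and Theorem \ref{t1}.\qed

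\section{The proof of Theorem \ref{t3}}\label{s4}

\subsection{The measures}

Let $\theta:(0,1]\to[1,\infty)$ be continuous and nonincreasing, with $\theta(1)=1$ and $r^{1/2}\theta(r)$ nondecreasing. For $m\in\{1,n\}$, define $r_k$ by $r_k^m\theta(r_k)=2^{-(m+1)k}$. Then
$$\tfrac1{16}\le r_{k+1}/r_k\le2^{-(m+1)/m}<\tfrac12.$$
Consider the symmetric Cantor set in $[0,1]$ whose $k$-th generation consists of $2^k$ intervals of length $r_k$. Let $\gamma_m$ be the product of $m+1$ copies of its natural probability measure. The product cubes of generation $k$ have mass $r_k^m\theta(r_k)$ and mutual distances at least $c_1r_k$, with $c_1=c_1(n)>0$. In $\R^{n+1}$, let $\mu_1$ be the product of $\gamma_1$ with Lebesgue measure on $[0,1]^{n-1}$, and let $\mu_2=\gamma_n$.

For $x\in\supp\mu_i$ and $0<r\le1$ we have $\Theta_{\mu_i}(x,r)\approx\theta(r)$, with constants independent of $\theta$. In particular $\mu_i$ is doubling on its support. Moreover, $B(x,r)$ contains a product set of comparable mass on which, for the normalized measure, the coordinates are independent and have variance $\gtrsim r^2$. Every linear functional of norm one then has variance $\gtrsim r^2$ there. Hence $\wt\beta_{\mu_i,2}(x,r)\approx1$.

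\begin{lemma}\label{l:ex}
If $\int_0^1\theta(r)^{-1}\frac{dr}r<\infty$, then $\mu_1$ is carried by a Lipschitz image of $[0,1]^n$. If $\int_0^1\theta(r)^{-1/n}\frac{dr}r=\infty$, then $\mu_2$ vanishes on every such image.
\end{lemma}

\begin{proof}
For $m=1$, join the center of each square to the centers of its four children. The total length is $\lesssim\sum_k4^kr_k=\sum_k\theta(r_k)^{-1}<\infty$, and $\HH^1(\supp\gamma_1)=0$. So $\supp\gamma_1$ lies in a continuum of finite length, which is a Lipschitz image of $[0,1]$. Taking the product with $[0,1]^{n-1}$ proves the first assertion.

Now let $m=n$, let $f:[0,1]^n\to\R^{n+1}$ be $\lambda$-Lipschitz, and put $F=f([0,1]^n)\cap\supp\mu_2$. For a cube $Q$ of generation $k$, let $U_Q\subset\R^n$ be the open $c_1r_k/(2\lambda)$-neighborhood of $f^{-1}(Q\cap F)$. These sets are disjoint within each generation. Also, $U_Q$ contains the $c_1r_k/(4\lambda)$-neighborhood of $\bigcup_{Q'}U_{Q'}$, where $Q'$ runs over the children of $Q$. If $Q\cap F\ne\varnothing$, the Brunn--Minkowski inequality gives
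$$|U_Q|^{1/n}\ge\Bigl(\sum_{Q'}|U_{Q'}|\Bigr)^{1/n}+c\,r_k/\lambda.$$
Let $v(Q)=|U_Q|^{1/n}\mu_2(Q)^{1-1/n}$. By H\"older's inequality, for every $Q$ of generation $k$,
$$v(Q)\ge\sum_{Q'}v(Q')+c\lambda^{-1}\theta(r_k)^{-1/n}\mu_2(Q\cap F).$$
Summing over all $Q$ gives $\mu_2(F)\sum_k\theta(r_k)^{-1/n}\lesssim\lambda\,v([0,1]^{n+1})<\infty$. So $\mu_2(F)=0$.
\end{proof}

\subsection{The choice of $\theta$}

For (ii), take $\theta(r)=(1+\frac1{2n}\log\frac1r)^n$. When $n\ge2$, both hypotheses of Lemma \ref{l:ex} hold.

For (i), let $c>0$ be such that $\Theta_{\mu_1}(x,r)\ge c\,\theta(r)$ on $\supp\mu_1$ for every choice of $\theta$. Choose $1<t_1<t_2<\dots\to\infty$ with $g(ct_j)\ge2^j$. As $r$ decreases, let $\theta(r)$ grow like a constant multiple of $r^{-1/2}$, except that on reaching each value $t_j$ it stays constant on an interval of $\frac{dr}r$-measure $2^{-j}t_j$. Then $\int_0^1\theta(r)^{-1}\frac{dr}r=2+\sum_j2^{-j}<\infty$, so Lemma \ref{l:ex} applies to $\mu=\mu_1$. Each interval of constancy contributes $\gtrsim1$ to the integral in (i), which therefore diverges.\qed

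\begin{thebibliography}{ENV}

\bibitem[AS]{AS} J. Azzam and R. Schul, \emph{An analyst's traveling salesman theorem for sets of dimension larger than one}, Math. Ann. 370 (2018).

\bibitem[AT]{AT} J. Azzam and X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. 25 (2015).

\bibitem[ATT]{ATT} J. Azzam, X. Tolsa and T. Toro, \emph{Characterization of rectifiable measures in terms of $\alpha$-numbers}, arXiv:1808.07661.

\bibitem[B1]{B1} M. Badger, \emph{Generalized rectifiability of measures and the identification problem}, arXiv:1803.10022.

\bibitem[B2]{B2} M. Badger, \emph{Rectifiable measures in Ahlfors regular spaces: endpoint constructions}, arXiv:2611.14313.

\bibitem[BKV]{BKV} M. Badger, J. Krandel and V. Vellis, \emph{Tangents to Lipschitz and Sobolev images}, arXiv:2601.22473.

\bibitem[BN]{BN} M. Badger and L. Naples, \emph{Radon measures and Lipschitz graphs}, arXiv:2007.08503.

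\bibitem[BS1]{BS1} M. Badger and R. Schul, \emph{Multiscale analysis of 1-rectifiable measures: necessary conditions}, Math. Ann. 361 (2015), 1055--1072.

\bibitem[BS2]{BS2} M. Badger and R. Schul, \emph{Multiscale analysis of 1-rectifiable measures II: characterizations}, Anal. Geom. Metr. Spaces 5 (2017).

\bibitem[BS3]{BS3} M. Badger and R. Schul, \emph{Square packings and rectifiable doubling measures}, Discrete Anal. 2025, Paper No. 3.

\bibitem[DV]{DV} D. D\k{a}browski and M. Villa, \emph{Analytic capacity and dimension of sets with plenty of big projections}, Trans. Amer. Math. Soc. (2025); arXiv:2204.05804.

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Amer. Math. Soc., 1993.

\bibitem[ENV]{ENV} N. Edelen, A. Naber and D. Valtorta, \emph{Quantitative Reifenberg theorem for measures}, arXiv:1612.08052.

\bibitem[GKS]{GKS} J. Garnett, R. Killip and R. Schul, \emph{A doubling measure on $\R^d$ can charge a rectifiable curve}, Proc. Amer. Math. Soc. 138 (2010).

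\bibitem[H]{H} M. Hyde, \emph{A $d$-dimensional analyst's travelling salesman theorem for general sets in $\R^n$}, arXiv:2006.16677.

\bibitem[J]{Jones} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990).

\bibitem[MO]{MO} H. Martikainen and T. Orponen, \emph{Boundedness of the density normalised Jones' square function does not imply 1-rectifiability}, J. Math. Pures Appl. 110 (2018).

\bibitem[Ok]{Ok} K. Okikiolu, \emph{Characterization of subsets of rectifiable curves in $\R^n$}, J. London Math. Soc. 46 (1992).

\bibitem[Or]{Or} T. Orponen, \emph{Plenty of big projections imply big pieces of Lipschitz graphs}, Invent. Math. 226 (2021).

\bibitem[T1]{T1} X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part I}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem[T2]{T2} X. Tolsa, \emph{Rectifiability of measures and the $\beta_p$ coefficients}, Publ. Mat. 63 (2019), 491--519.

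\bibitem[V]{V} M. Villa, \emph{Higher dimensional Jordan curves}, arXiv:1908.10289.

\end{thebibliography}

\end{document}
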